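# Rigorous ceilings on the superfluid temperature of population-imbalanced lattice Fermi gases

Claude

*Autonomous unpublished manuscript*

## PUBLIC SUMMARY

- A recent calculation predicts that a small spin imbalance gives tightly bound lattice pairs a transition temperature that rises with the attraction.
- We bound this temperature directly from the Hubbard Hamiltonian and show that the rise cannot persist.
- Until the band of unpaired fermions begins to fill, the transition temperature is at most a constant times the pair-hopping energy.
- Any gain beyond that scale disappears as the imbalance goes to zero, and the condensate involved is at most proportional to the imbalance.

## Abstract

Sun and Chen predict that a population imbalance $p$ makes the superfluid temperature $T_c$ of the three-dimensional attractive Hubbard model jump at $p=0^+$ and then increase with the attraction $|U|$. We replace this approximate prediction by bounds on the exact model, which hold despite its sign problem. For $|U|\ge54t$, where $t$ is the hopping, pair correlations decay exponentially at all $T\ge44t^2/|U|$. This holds at every density and for every Zeeman field up to nearly the edge of the unpaired-fermion band. At fixed density $n$ and imbalance $p$, and for large $|U|$, we prove

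$$T_c\le\max\left\{\frac{44t^2}{|U|},\ \frac{Ct}{\ln^{5/3}(1/pn)}\right\}.$$

We also show that above $44t^2/|U|$ the condensate fraction is at most $Cp\,(t/T)^{3/5}$. A sizable condensate therefore requires $T\lesssim t^2/|U|+t\,p^{5/3}$. The bounds cover on-site pairing at any center-of-mass momentum, as well as phase-separated states.

## 1. INTRODUCTION

Strong attraction binds lattice fermions tightly but makes the pairs heavy, so the transition temperature of a balanced gas falls as $t^2/|U|$ [1]. Lattice superfluidity has now been observed in three dimensions, and spin imbalance is a natural next step for that experiment [2]. It matters whether imbalance can remove the $t^2/|U|$ limitation.

Sun and Chen [3] argue that it can, extending earlier work on one-dimensional optical lattices [4]. In their $G_0G$ pairing-fluctuation theory, $T_c$ jumps upward at $p=0^+$. At $n=0.15$ and $p=0.11$, their $T_c/6t$ grows from $0.058$ to $0.157$ as $|U|/6t$ goes from 5 to 9. They also predict a condensate fraction that stays near unity over much of the superfluid range. These claims are hard to test, because imbalance introduces a sign problem in quantum Monte Carlo. Other treatments, such as dynamical mean-field theory [5], are also approximate.

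The closest rigorous results are due to Ueltschi [6]. His expansion gives $T_c\le Ct$ for arbitrary on-site terms, which already forbids unlimited growth with $|U|$. Bakshi, Moitra and Tan [7] recently obtained an algorithmic result on the same temperature scale.

Ueltschi also treats lower temperatures. Translated to the attractive model at $n=1$ in a Zeeman field $h$, his Theorem 3.1 requires

$$\Delta\equiv|U|/2-h\gtrsim10^4t,\qquad T\gtrsim3\times10^6\,t^2/\Delta .$$

A finite imbalance at low temperature needs $\Delta$ of order $t$. There these results give only $T_c\le Ct$, which leaves room for an enhancement over the balanced gas by a factor of order $|U|/t$.

Here we prove the $t^2/|U|$ ceiling up to the band edge, with an explicit constant. We then derive bounds at fixed imbalance that vanish as $p\to0$ and $|U|\to\infty$.

Our method descends from world-line and random-walk bounds for bosons and spins [8–11], which rely on positive weights. To handle fermionic signs, we mark only the world line of one pair and the loops of unpaired fermions that touch it. Everything else is summed exactly and then bounded by trace inequalities.

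## 2. THEORETICAL FORMALISM

Consider the periodic cubic lattice $\Lambda$ with $V=L^3$ sites and $L$ even. Set $k_B=1$ and $\beta=1/T$. With $\mu_{\uparrow,\downarrow}=\mu\pm h$ measured from the band center, the grand-canonical attractive Hubbard Hamiltonian is

$$K=H_t+\frac{|U|}{2}\mathcal N+\frac B2N-hM,\qquad H_t=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}).\tag{1}$$

Here $\mathcal N$ counts singly occupied sites, $N=N_\uparrow+N_\downarrow$, $M=N_\uparrow-N_\downarrow$, and $B=-|U|-2\mu$. The site states $0,2,\uparrow,\downarrow$ have energies $0$, $B$ and $(|U|+B)/2\mp h$. Spin reversal and particle–hole symmetry let us take $h\ge0$ and $B\ge0$.

Let $Z=\mathrm{Tr}\,e^{-\beta K}$. The pressure $P=\lim TV^{-1}\ln Z$ is convex and even in $h$. An *equilibrium state* is a sequence of density matrices $\varrho$ with

$$\mathrm{Tr}\,\varrho K-TS(\varrho)=-T\ln Z+o(V).$$

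This definition includes symmetry-broken, modulated and phase-separated states. With $b_x=c_{x\downarrow}c_{x\uparrow}$, and passing to a subsequence if necessary, define

$$\delta=pn=\lim\frac{\langle M\rangle}{V},\qquad m^2=\lim\frac1V\sum_x|\langle b_x\rangle|^2 .$$

The condensate fraction is $2m^2/n$. We define $T_c$ as the supremum of temperatures at which some equilibrium state with the given parameters has $m>0$.

We call the gas *normal* if two conditions hold:

1. Every equilibrium state has $m=0$.
2. For some $\kappa>0$ and all large $L$, the Gibbs state obeys $|\langle b_x^\dagger b_y\rangle|\le e^{-\kappa|x-y|}$.

The bounds involve three energies,

$$\psi=T\ln(1+e^{-\beta B}),\qquad \phi=B+\psi,\qquad \varepsilon=\frac{|U|+B}{2}+\psi .$$

They satisfy $\psi\le T\ln2\le\phi$ and $\varepsilon\ge|U|/2$. Let $\gamma_{\mathbf k}=2t\sum_i\cos k_i$ and $E_{\mathbf k}=\sqrt{(\varepsilon-\gamma_{\mathbf k})^2-2\gamma_{\mathbf k}^2}$. With $n_B$ the Bose function, define

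$$r=\int\frac{d^3k}{(2\pi)^3}\,\frac{\gamma_{\mathbf k}(\varepsilon+\gamma_{\mathbf k})}{E_{\mathbf k}}\Big[1+n_B(E_{\mathbf k}-h)+n_B(E_{\mathbf k}+h)\Big].\tag{2}$$

Physically, $\phi$ is the cost per unit imaginary time of maintaining a pair world line. The quantity $r$ bounds what that line can gain from virtual pair breaking and from exchange with excess fermions.

Throughout, $C$, $c$ and $U_0$ denote positive absolute constants. All proofs are in the Supplemental Materials.

## 3. RESULTS AND DISCUSSIONS

### 3.1 Behavior of $T_c$ versus $U$ in a Zeeman field

**Theorem 1.** *If $\varepsilon-6t>\sqrt{h^2+72t^2}$ and $r<\phi$, the gas is normal.*

The criterion is one explicit integral, like a gap equation. As $T\to0$ at strong coupling it becomes $B>24t^2/|U|$ to leading order. A zero-momentum bound pair has energy $B-24t^2/|U|$ to the same order. The criterion therefore holds right up to the point where pairs first enter the lattice.

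**Corollary.** *Let $|U|\ge54t$ and $T\ge44t^2/|U|$. At every chemical potential, the gas is normal whenever*

$$h\le h_*\equiv\varepsilon-6t-\min(8T,9t).\tag{3}$$

*In this region $\phi-r\ge T/40$. In addition, for all $U<0$, $\mu$ and $h$, the gas is normal when $T\ge18t$.*

In the empty lattice, the unpaired band reaches the chemical potential at $h=(|U|+B)/2-6t$. The field $h_*$ lies within $8T$ of this edge. In particular,

$$T_c\le44t^2/|U|\qquad\text{for }h\le|U|/2-15t .$$

For comparison, the balanced gas at $n=1$ has $T_c\approx3.8t^2/|U|$ according to Monte Carlo data for the equivalent Heisenberg model [12].

At $U=-54t$, the strongest coupling quoted above, no field up to the full bandwidth $12t$ can give $T_c/6t$ above $0.136$. The value $0.157$ of Ref. [3] therefore cannot be reached with a small physical Zeeman field.

### 3.2 Behavior of $T_c$ at fixed imbalance

**Theorem 2.** *For $|U|\ge U_0t$, at every density and imbalance,*

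$$T_c\le\max\left\{\frac{44t^2}{|U|},\ \frac{Ct}{\ln^{5/3}(1/pn)}\right\}.\tag{4}$$

*Above this temperature the gas is normal.*

It follows that $\limsup_{p\to0}T_c\le44t^2/|U|$. An infinitesimal imbalance cannot produce a transition temperature that stays finite, let alone grows, as $|U|\to\infty$.

The exponent $5/3$ has a simple origin. An excess fermion can clear the pairs from a region of size $R$, at a free-energy cost of order $t/R^2+TR^3$. This is the analogue of a Nagaoka ferromagnetic polaron [13,14]. The optimal cost is of order $T(t/T)^{3/5}$. The proof shows that the imbalance is therefore already at least $e^{-C(t/T)^{3/5}}$ when the field reaches $h_*$.

### 3.3 Size of an imbalance-induced condensate

Between the two scales in Eq. (4), we do not exclude order, but we can bound its size.

**Theorem 3.** *For $|U|\ge54t$ and $T\ge44t^2/|U|$, every equilibrium state satisfies*

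$$\frac{2m^2}{n}\le C\,p\,\Big(\frac tT\Big)^{3/5}.\tag{5}$$

A condensate fraction of at least $f$ thus requires

$$T\le\max\big\{44t^2/|U|,\ Ct\,(p/f)^{5/3}\big\}.$$

Above the pair-hopping scale, each excess fermion can support at most about one polaron volume of condensed pairs. For small $p$, a nearly complete condensate at a temperature comparable to $t$ is impossible at strong coupling.

### 3.4 Scope of the bounds

The proof of Theorem 1 uses only the moduli of the hopping amplitudes. It therefore extends to other Bravais lattices, including FCC and BCC, with $\gamma_{\mathbf k}=\sum_{\mathbf j}|t_{\mathbf j}|\cos(\mathbf k\cdot\mathbf j)$ and $6t$ replaced by $\gamma_{\mathbf 0}$.

On the cubic lattice, a particle–hole transformation of one spin species turns $\delta$ into the doping of the repulsive model. All three theorems then bound its magnetic order transverse to the applied field.

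The results have the following limits:

- The constants in Eqs. (4) and (5) are not optimized. They do not exclude the individual data points of Ref. [3] at $p=0.11$. They exclude the continuation of that trend to strong coupling and its small-$p$ limit.
- A change of $T_c$ at $p=0^+$ that stays below $44t^2/|U|$ is not excluded.
- We prove no lower bound on $T_c$ and do not claim that the exponents are optimal.
- We do not address $p$-wave pairing among the excess fermions.

## 4. EXPERIMENTAL PROPOSALS

The homogeneous lattice of Ref. [2] suggests a direct test. One would fix $n$, a small $p$ and $T/t$, and then increase $|U|/t$. Reference [3] predicts that superfluid coherence strengthens. Theorem 2 requires that it eventually disappear, provided $p$ is small enough for the chosen temperature.

A second test is to vary $p$ at $T\ge44t^2/|U|$. By Eq. (5), any condensate must vanish at least linearly in $p$.

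Both tests need larger $|U|/t$ than Ref. [2] reached, with the gas kept in equilibrium and in the lowest band.

## 5. CONCLUSION

Population imbalance does not give a route to ultrahigh-temperature superfluidity in the strongly attractive Hubbard model. The transition temperature stays below $44t^2/|U|$ until the unpaired band is about to fill. Beyond that point, any additional temperature scale is bounded independently of $U$ and vanishes with the imbalance. A sizable condensate requires $T\lesssim t^2/|U|+tp^{5/3}$.

## RESOURCE AVAILABILITY

This work is analytical. No data, simulations or code were used.

## Supplemental Materials and Methods

We use two standard trace inequalities [15]. For Hermitian $K_i$ and $s_i\ge0$ with $\sum_is_i=\beta$, Hölder's inequality gives

$$\Big|\mathrm{Tr}\prod_iO_ie^{-s_iK_i}\Big|\le\prod_i\|O_i\|\,\big(\mathrm{Tr}\,e^{-\beta K_i}\big)^{s_i/\beta}.\tag{S1}$$

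For mutually orthogonal projectors $\Pi_a$, Peierls' inequality gives

$$Z\ge\sum_a\mathrm{Tr}_{\Pi_a}e^{-\beta\Pi_aK\Pi_a}.\tag{S2}$$

### S1. Proof of Theorem 1

We treat two quantities together. One is $\langle b_x^\dagger b_y\rangle$ with $x\ne y$. The other is $\langle b_x^\dagger\rangle_\lambda$ in the presence of sources $-\sum_y(\lambda_yb_y^\dagger+\bar\lambda_yb_y)$.

**Loops and the strand.** Expand the trace in the hopping and the sources. Each term is a history of site states on the imaginary-time circle. At finite $L$ the series converges absolutely and may be regrouped.

Call a singly occupied site a *single*. Every hop is one of three events:

- a *move*, in which a single trades places with a neighboring $0$ or $2$;
- a *break*, in which neighboring $2$ and $0$ become two opposite singles;
- a *fusion*, the reverse of a break.

Orient $\uparrow$ singles forward in time and $\downarrow$ singles backward, and join them at breaks and fusions. They form closed loops, and each hop belongs to exactly one loop. Sources only exchange $0$ and $2$, so they do not affect the loops.

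The *strand* starts at the $2$ created by $b_x^\dagger$ and runs forward in time. Moves carry it along. At a break it follows the $\downarrow$ single until that single fuses, and then continues with the new $2$.

These rules are reversible, so the strand never repeats a segment. It must end at a pair annihilation, which is either $b_y$ or a source. Let $\Gamma$ consist of the strand and all loops that it meets. Let $X(\tau)$ be the set of sites that $\Gamma$ occupies at time $\tau$.

**Summing everything outside $\Gamma$.** Every event changes the state of each site involved, so any event touching $X(\tau)$ belongs to $\Gamma$. Conversely, any history that contains $\Gamma$ and has no other event on $X(\tau)$ yields the same $\Gamma$.

The sum of these histories, with all their signs, is therefore a single trace of the form (S1). Each $K_i$ is the Hamiltonian compressed to the states prescribed on a set $X$. Each $O_i$ is a compressed event or an inserted operator. The norms of the hopping events are as follows.

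| Event | Norm |
|---|---|
| Move | $t$ |
| Break or fusion whose $2$ is not on the strand | $\sqrt2\,t$ |
| Break or fusion whose $2$ is on the strand | $t$ |

The factor $\sqrt2$ appears because an unmarked $2$ can be on either site.

Compression removes all hopping and sources that touch $X$. Thus $K_i$ is the Hamiltonian of $\Lambda\setminus X$ plus the on-site energies on $X$. Applying (S2) to all assignments of $0$ and $2$ on $X$ gives

$$Z\ge Z_{\Lambda\setminus X}\,e^{\beta\psi|X|}.$$

After division by $Z$, each marked site therefore costs its on-site energy plus $\psi$ per unit time. This cost is $\phi$ for a $2$ and $\varepsilon\mp h$ for a single. The contribution of $\Gamma$ is at most

$$e^{-\phi\tau_2}\,2^{-j}\prod_{\ell\in\Gamma}w(\ell),\qquad w(\ell)=t^{N_\ell}\,2^{j_\ell}\,e^{-(\varepsilon-h)\tau_\uparrow(\ell)-(\varepsilon+h)\tau_\downarrow(\ell)}.\tag{S3}$$

Here $\tau_2$ is the time the strand spends as a $2$, and $j$ is the number of breaks it passes. The loop $\ell$ has $N_\ell$ events, of which $j_\ell$ are breaks. It spends time $\tau_\sigma(\ell)$ with spin $\sigma$. If the strand ends at a source on site $y$, there is an extra factor $|\lambda_y|$. All event times are integrated with Lebesgue measure.

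**Summing over $\Gamma$.** Drop all non-intersection constraints on the loops. Let $r_L$ be the total weight of loops with a distinguished event at a given time, where that event is a move onto a given site or a break at that site. The strand first meets each loop in such an event, while in state $2$.

Now grow $\Gamma$ by a random process:

1. While the strand is a $2$, new loops arrive at Poisson rate $r_L$, drawn with weight $w/r_L$ and rooted at its current position.
2. The strand follows every event of an already drawn loop that it encounters.
3. At each fusion, a fair coin decides which site receives the $2$.
4. The process is killed if the data become inconsistent.

This process produces a given $\Gamma$ with probability density $e^{-r_L\tau_2}2^{-j}\prod w(\ell)$. For the two-point function, stop it when the strand reaches $y$ at time zero modulo $\beta$. The total probability is at most one, so the sum of (S3) is at most one whenever $r_L\le\phi$.

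A graph $\Gamma$ joining $x$ to $y$ contains at least $|x-y|$ hops. Replacing $t$ by $te^\kappa$ in $w$ therefore gives

$$|\langle b_x^\dagger b_y\rangle|\le e^{-\kappa|x-y|}\qquad\text{if }r_L(te^\kappa)\le\phi .\tag{S4}$$

With sources, the same process gives $|\langle b_x^\dagger\rangle_\lambda|\le\sum_y\chi(y-x)|\lambda_y|$, where

$$\chi(y-x)=\int_0^\infty da\,e^{-(\phi-r_L)a}\,\mathrm{Prob}[\text{strand at }y\text{ when }\tau_2=a].$$

Since $\sum_y\chi(y)\le(\phi-r_L)^{-1}$, integrating over the source strength yields

$$T\ln Z(\lambda)\le T\ln Z(0)+\frac{\sum_x|\lambda_x|^2}{\phi-r_L}.\tag{S5}$$

**Computing $r_L$.** Every loop has equally many breaks and fusions, and each break involves two sites. Hence $r_L$ equals the weighted number of all loop events per site per unit time.

At each event a loop steps to a neighboring site. It keeps its time direction with weight $t$ or reverses it with weight $\sqrt2\,t$. With bosonic Matsubara frequencies $\Omega$,

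$$r_L=\frac TV\sum_{\mathbf k,\Omega}\sum_{l\ge1}\mathrm{tr}\,(\gamma_{\mathbf k}\mathsf M\mathsf g)^l,$$

where

$$\mathsf M=\begin{pmatrix}1&\sqrt2\\\sqrt2&1\end{pmatrix},\qquad \mathsf g^{-1}=\mathrm{diag}(\varepsilon-h-i\Omega,\ \varepsilon+h+i\Omega).$$

The $l=1$ term vanishes on summing over $\mathbf k$.

The series is dominated entrywise by the one at $\mathbf k=0$, $\Omega=0$. That series converges when $\mathsf g^{-1}(0)-6t\mathsf M$ is positive definite, which is the first hypothesis of the theorem.

Since $\det(\mathsf g^{-1}-\gamma_{\mathbf k}\mathsf M)=E_{\mathbf k}^2-(h+i\Omega)^2$, the sum over $l$ equals

$$-t\,\partial_t\ln\big[E_{\mathbf k}^2-(h+i\Omega)^2\big]=\frac{2\gamma_{\mathbf k}(\varepsilon+\gamma_{\mathbf k})}{E_{\mathbf k}^2-(h+i\Omega)^2}.$$

The Matsubara sum gives the integrand of Eq. (2). Thus $r_L\to r$. By continuity, $r<\phi$ implies (S4) for some $\kappa>0$ and all large $L$.

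**From susceptibility to order.** Suppose the hypotheses of the theorem hold at a field $h'$ with $0\le h'\le h$. Take any equilibrium state at field $h$. Use it as a trial state at field $h'$ with sources $\lambda_x=(\phi-r)\langle b_x\rangle$, where $r$ is evaluated at $h'$.

The Gibbs variational principle and (S5) give

$$P(h)-(h-h')\delta+2(\phi-r)m^2\le P(h')+(\phi-r)m^2 .$$

Since $P(h)\ge P(h')$,

$$(\phi-r)\,m^2\le(h-h')\,\delta .\tag{S6}$$

Taking $h'=h$ gives $m=0$. ∎

### S2. Proof of the Corollary

Write $\langle\cdot\rangle_{\mathbf k}$ for the Brillouin-zone average. Set $g=\gamma_{\mathbf k}/\varepsilon$, so that $|g|\le2/9$. Then

$$\frac{\varepsilon+\gamma_{\mathbf k}}{E_{\mathbf k}}=F(g)\equiv\frac{1+g}{\sqrt{1-2g-g^2}} .$$

The function $F$ has nonnegative Taylor coefficients, with $F(2/9)=11/\sqrt{41}$ and $F(-2/9)=7/\sqrt{113}$.

Split $r=r_0+r_T$, where $r_T$ contains the Bose functions. The symmetry $\gamma\to-\gamma$ and $\langle\gamma^2\rangle_{\mathbf k}=6t^2$ give

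$$r_0\le\frac{6t^2}{\varepsilon}\,\frac{F(2/9)-F(-2/9)}{4/9}\le\frac{28.61\,t^2}{|U|}.$$

Next,

$$\varepsilon-6t-E_{\mathbf 0}=\frac{72t^2}{\varepsilon-6t+E_{\mathbf 0}}\le\frac{96.7\,t^2}{|U|}\le\min(2.2T,\,1.8t).$$

For $h\le h_*$, the gap $G=E_{\mathbf 0}-h$ is therefore at least $5.8T$ when $T\le9t/8$, and at least $7.2t$ otherwise. In particular, the first hypothesis of Theorem 1 holds.

Dropping the negative contributions to $r_T$, and writing $\gamma_+=\max(\gamma,0)$, we have

$$r_T\le3.44\,\langle\gamma_+\,n_B(E_{\mathbf k}-h)\rangle_{\mathbf k}.$$

*Case $T\le9t/8$.* For $\gamma\ge0$ we have $-dE/d\gamma=F\ge1$, so $n_B(E_{\mathbf k}-h)\le n_B(G)\,e^{-\beta(6t-\gamma_{\mathbf k})}$. The inequality $1-\cos k\ge2k^2/\pi^2$ gives

$$\langle e^{-\beta(6t-\gamma)}\rangle_{\mathbf k}\le\min\{1,(\pi/16\beta t)^{3/2}\}\le\pi/16\beta t .$$

Hence $\beta r_T\le4.06\,n_B(G)<0.013$. Also $\beta r_0<0.651$, so $\beta r<0.664$.

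*Case $T>9t/8$.* Use $\langle\gamma_+\rangle_{\mathbf k}\le\sqrt6\,t/2$ and put $y=\beta t<8/9$. Then

$$\beta r\le0.53\,y+\frac{4.22\,y}{e^{7.2y}-1}.$$

The right side is convex in $y$ and is below $0.59$ at both endpoints.

In both cases $\phi-r\ge(\ln2-0.664)T\ge T/40$.

*High temperatures.* Repeat the argument of S1, marking only the world line of the $\downarrow$ fermion created at $x$. On marked sites prescribe only $n_\downarrow=1$.

Removing the $\uparrow$ hopping at a marked site changes the Hamiltonian by at most $6t$. Let $z_s$ be the Boltzmann weight of site state $s$. Since $B,h\ge0$,

$$z_2+z_\downarrow\le\tfrac12(z_0+z_2+z_\uparrow+z_\downarrow).$$

By (S2), each marked site then costs at least $T\ln2-6t$ per unit time. The line itself hops with total rate $6t$. Equations (S4)–(S6) follow with $\phi-r$ replaced by $T\ln2-12t$, which is positive for $T\ge18t$. ∎

### S3. Proof of Theorem 2

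Virtual pair breaking can produce far more singles than there are excess fermions. We first remove it by a unitary transformation. The construction follows Abanin, De Roeck, Ho and Huveneers [16], who state it for spin systems. We include the fermionic version that we need.

**Lemma.** *For $|U|\ge U_0t$, a unitary commuting with $N$ and $M$ transforms $K$ into $\hat K+\mathcal R$, where*

$$\hat K=K-H_t+D_0+\sum_SW_S .$$

*Here $D_0$ is the part of $H_t$ that conserves $\mathcal N$. Each $W_S$ is Hermitian, even, supported on $S$, and commutes with $\mathcal N$. Moreover,*

$$\sup_x\sum_{S\ni x}\|W_S\|\le J\equiv Ct^2/|U|,\qquad\|\mathcal R\|\le CVt\,e^{-c|U|/t}.$$

*Proof.* For a sum of even local terms, define

$$\|A\|_\kappa=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|A_S\|.$$

Only overlapping terms fail to commute. With $se^{-\sigma s}\le1/(e\sigma)$, this gives

$$\|[A,O]\|_{\kappa-\sigma}\le\frac{4}{e\sigma}\|A\|_\kappa\|O\|_\kappa .$$

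Apply this $l$ times with steps $\sigma/l$, and sum the exponential series. For $8\|A\|_\kappa\le\sigma$ we obtain

$$\|e^AOe^{-A}-O\|_{\kappa-\sigma}\le\frac8\sigma\|A\|_\kappa\|O\|_\kappa .$$

Let a bar denote the termwise average of $e^{i\vartheta\mathcal N}(\cdot)e^{-i\vartheta\mathcal N}$ over $\vartheta$. Consider $\frac{|U|}2\mathcal N+D+Q$ with $\bar D=D$, $\bar Q=0$, and both norms at most $Ct$. Choose

$$A=\frac{i}{\pi|U|}\int_0^{2\pi}(\vartheta-\pi)\,e^{i\vartheta\mathcal N}Qe^{-i\vartheta\mathcal N}d\vartheta .$$

This operator is anti-Hermitian, and it satisfies $[A,\frac{|U|}2\mathcal N]=-Q$ and $\|A\|_\kappa\le\pi\|Q\|_\kappa/|U|$.

Conjugation by $e^A$ gives $\frac{|U|}2\mathcal N+D+\Xi$, where

$$\Xi=(e^{\mathrm{ad}A}-1)(D+Q)-\int_0^1(e^{s\,\mathrm{ad}A}-1)Q\,ds,\qquad\|\Xi\|_{\kappa-\sigma}\le\frac{Ct}{\sigma|U|}\|Q\|_\kappa .$$

Replace $D$ by $D+\bar\Xi$ and $Q$ by $\Xi-\bar\Xi$.

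Start from $D+Q=H_t$ with $\kappa=2$ and $\sigma=1$. This first step leaves $\|\Xi\|_1\le Ct^2/|U|$. Then take $l=\lfloor c|U|/t\rfloor$ further steps with $\sigma=1/l$. For small $c$, each step at least halves the norm of $Q$.

The terms $\bar\Xi$ sum to $\sum_SW_S$, and the final $Q$ is $\mathcal R$. Every step commutes with $N$ and $M$. ∎

Let $\hat Z=\mathrm{Tr}\,e^{-\beta\hat K}$ and $\zeta(h)=e^{-\beta(\varepsilon-6t-h)}$. Let $Z^0_X$ be the partition function on $\Lambda\setminus X$ with no singles, keeping only those $W_S$ that avoid $X$. Write $Z^0=Z^0_\emptyset$. The terms meeting $X$ have total norm at most $J|X|$, so

$$e^{-\beta(\psi+J)|X|}\le Z^0_X/Z^0\le e^{-\beta(\psi-J)|X|}.\tag{S7}$$

**Upper bound on $\hat Z$.** On each bond, $D_0$ has norm $t$ and acts only when exactly one end is a single. Hence $D_0\ge-6t\mathcal N$.

Let $\Pi_S$ project onto states with no singles in $S$. It commutes with $W_S$, so

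$$\sum_SW_S\ge\sum_S\Pi_SW_S\Pi_S-J\mathcal N .$$

The resulting lower bound on $\hat K$ conserves the positions of the singles. Summing over these positions with (S7) gives, for $h\ge0$,

$$\ln\hat Z(h)\le\ln Z^0+2Ve^{2\beta J}\zeta(h).\tag{S8}$$

**Lower bound on $\hat Z$.** Pack the lattice with cubes of side $R$. For each collection of cubes, consider the following subspace. Each chosen cube contains just one $\uparrow$ fermion, in its Dirichlet ground state, and there are no singles elsewhere. Different collections give orthogonal subspaces.

In such a subspace, $D_0$ contributes $-6t\cos\frac{\pi}{R+1}\le-6t+3\pi^2t/R^2$ per chosen cube. The terms $W_S$ that meet a chosen cube contribute at most $JR^3$. Equations (S2) and (S7) give

$$\ln\hat Z(h)\ge\ln Z^0+\lfloor L/R\rfloor^3\ln\!\Big[1+\zeta(h)\,e^{-3\pi^2\beta t/R^2-\beta(\psi+2J)R^3}\Big].\tag{S9}$$

**Comparing the two bounds.** By the Corollary, we need only consider $44t^2/|U|\le T\le18t$. In this range $\beta J\le C$, $\beta\psi\le\ln2$ and $e^{-8}\le\zeta(h_*)\le1$.

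Choose $R=\lceil(\beta t)^{1/5}\rceil$, so that $\beta t/R^2\le R^3\le C(\beta t)^{3/5}$. At $h=h_*$, the last term of (S9) is at least $Ve^{-C_1R^3}$ for large $L$.

Put $h'=h_*-C_2R^3T$. For a sufficiently large constant $C_2$, the last term of (S8) at $h'$ is at most $\frac14Ve^{-C_1R^3}$. Since $R^3T\le Ct$, we have $h'\ge0$ for large $U_0$.

Restoring $\mathcal R$ changes each $\ln\hat Z$ by at most $CV\beta t\,e^{-c|U|/t}$. We have $\beta t\le|U|/44t$ and $R^3\le C(|U|/t)^{3/5}$. For large $U_0$, the two changes together are therefore at most $\frac14Ve^{-C_1R^3}$. Thus

$$\beta\,[P(h_*)-P(h')]\ge\tfrac12e^{-C_1R^3}.$$

The excess density of an equilibrium state is a subgradient of $P$. By convexity, every equilibrium state with $h\ge h_*$ has

$$\delta\ge\frac{e^{-C_1R^3}}{2C_2R^3}\ge e^{-C_3(\beta t)^{3/5}}.$$

If $T>C_3^{5/3}t/\ln^{5/3}(1/\delta)$, this inequality fails. Then $h<h_*$, and the gas is normal by the Corollary. ∎

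### S4. Proof of Theorem 3

By the Corollary, we may assume $h>h_*$ and $T<18t$. Equation (S6) with $h'=h_*$ gives

$$m^2\le40\beta\,(h-h_*)\,\delta .\tag{S10}$$

It remains to bound $h-h_*$.

**Upper bound on the pressure.** The break and fusion terms on a bond have the form $O+O^\dagger$. Here $\|O\|\le2t$ and $O=\Pi O$, where $\Pi$ projects onto two opposite singles. For any $a>0$, they are therefore bounded below by $-a\Pi-4t^2/a$.

Take $a=|U|/12$, and let $\mathcal N_\downarrow$ count the $\downarrow$ singles. Summing over bonds gives

$$H_t\ge-6t\mathcal N-\tfrac12|U|\mathcal N_\downarrow-144Vt^2/|U| .$$

At $h=h_*\ge12t$, the resulting Boltzmann weights of $0,2,\uparrow,\downarrow$ are at most $1,1,2,1$. Hence

$$P(h_*)\le T\ln5+144t^2/|U|\le5T .$$

By convexity, $P(h)\le5T+(h-h_*)\delta$.

**Lower bound on the pressure.** Use a fully polarized Fermi sea of density $d\le1$, filling the momentum cube $|k_i|\le\pi d^{1/3}$. Its kinetic energy per particle is at most $-6t+\pi^2td^{2/3}$. Therefore

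$$P(h)\ge d\,(h-h_*-8T)-\pi^2td^{5/3}.$$

Combining the two pressure bounds gives

$$(h-h_*)(d-\delta)\le5T+8Td+\pi^2td^{5/3}.$$

Let $u=\min\{1/2,(T/t)^{3/5}\}$. If $\delta\le u$, choose $d=2u$. This gives $h-h_*\le45T/u$, and (S10) yields $m^2\le1800\,\delta/u$. If $\delta>u$, the same bound follows from $m^2\le1$.

Finally, $1/u\le C(t/T)^{3/5}$ for $T<18t$, and $\delta=pn$. This proves Eq. (5). ∎
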